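# Sequential dual Kadec norms and the gap between Wijsman and slice convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borwein and Vanderwerff proved that Wijsman and slice convergence agree for nets of closed convex sets exactly when the dual norm is $w^*$-Kadec. We show that, in every Banach space, sequences suffice on both sides of this equivalence. This answers two of their questions. It also solves a problem attributed to Godefroy: a space whose dual norm is sequentially $w^*$-Kadec is an Asplund space. The theorem is proved in a quantitative form, which identifies the best constant in an estimate for the gaps of a Wijsman convergent net. The corresponding reduction to sequences for Mosco convergence is shown to fail in $\ell_\infty$.

## 0. Introduction.

Throughout, $X$ is a nonzero real Banach space with a fixed norm, closed unit ball $B_X$ and unit sphere $S_X$. Subspaces are closed and nonzero, and carry the inherited norm. We write $X\supset\ell_1$ when $\ell_1$ embeds isomorphically in $X$. The letters $C$, $C_\alpha$, $W$ stand for nonempty closed convex sets, and $W$ is always bounded. The gap between two sets is $d(A,B)=\inf\{\|a-b\|:a\in A,\ b\in B\}$.

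A net $C_\alpha$ converges *Wijsman* to $C$ if $d(x,C_\alpha)\to d(x,C)$ for every $x\in X$. It converges *slice* if $d(W,C_\alpha)\to d(W,C)$ for every $W$. It converges *Mosco* if $d(x,C_\alpha)\to0$ for $x\in C$, and $C$ contains the limit of every weakly convergent, relatively weakly compact net of points selected from a subnet of $C_\alpha$. Slice convergence implies the other two.

The dual norm is *$w^*$-Kadec* if every net in $S_{X^*}$ converging weak star to a point of $S_{X^*}$ converges in norm. It is *sequentially $w^*$-Kadec* if this is required only of sequences. To measure these properties, put
$$\kappa(X)=\sup\Big\{\limsup_\alpha\|f_\alpha-f\| : f_\alpha,f\in S_{X^*},\ f_\alpha\xrightarrow{w^*}f\Big\},$$
and let $\kappa_s(X)$ be the same supremum over sequences. Thus $0\le\kappa_s(X)\le\kappa(X)\le2$. Neither number changes if we allow $f_\alpha\in B_{X^*}$, since then $\|f_\alpha\|\to1$.

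Extending work of Borwein and Fitzpatrick on reflexive spaces ([BF]), Borwein and Vanderwerff proved that Wijsman and slice convergence agree for nets if and only if $\kappa(X)=0$ ([BV, Theorem 3.2]). Their sequential criteria either refer to all separable subspaces of $X$ or assume that $B_{X^*}$ is $w^*$-sequentially compact. The obstacle is that Wijsman convergence does not pass from a subspace to the whole space. At the ends of Sections 1 and 3 of [BV] they ask two questions. Does $\kappa_s(X)=0$ imply $\kappa(X)=0$? Does it at least imply that Wijsman convergent sequences converge slice?

There is a related problem in renorming theory. Namioka and Phelps ([NP]) showed that $X$ is Asplund when $\kappa(X)=0$. Hájek and Talponen ([HT]) record as open, and attribute to Godefroy, the question whether $\kappa_s(X)=0$ is enough. They obtain the conclusion, even from a weaker sequential property, under any one of four extra hypotheses. These include $w^*$-sequential compactness of $B_{X^*}$ and the $1$-separable complementation property. The results of [BV] and [HT] are the closest earlier ones known to us.

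We answer all three questions affirmatively, with no assumption on $X$, as the case $c=0$ of a quantitative theorem. Let $\chi(W)$ be the Hausdorff measure of noncompactness of $W$, that is, the infimum of the $r>0$ for which $W\subset F+rB_X$ with $F$ finite. Wijsman convergence always gives $\limsup_\alpha d(W,C_\alpha)\le d(W,C)$, since $d(x,C_\alpha)\to0$ for $x\in C$. For $c\ge0$, consider the opposite estimate
$$\liminf_\alpha d(W,C_\alpha)\ \ge\ d(W,C)-c\,\chi(W)\quad\text{for every }W.\tag{$G_c$}$$
For a Wijsman convergent net, $(G_0)$ is slice convergence. Our main result, Theorem 3.1, says that if $c<1$ and $(G_c)$ holds for Wijsman convergent *sequences of hyperplanes in $X$*, then $X$ is Asplund and $(G_c)$ holds for *all Wijsman convergent nets in all subspaces of $X$*.

Section 1 compares $\kappa_s$ with $\kappa$. Its principal step is that $\kappa_s(X)=2$ whenever $X\supset\ell_1$. Section 2 shows that $\kappa(X)$ is the best constant in $(G_c)$. Section 3 contains the main theorem and examines the analogous statement for Mosco convergence.

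We use two standard facts about Asplund spaces. A space is Asplund if and only if its separable subspaces have separable duals ([Ph, Theorem 2.34]), and the dual ball of such a space is $w^*$-sequentially compact ([Di, p. 230]). The letter $\tau$ denotes the Mackey topology on $X^*$, of uniform convergence on weakly compact subsets of $X$.

## 1. Sequences on the dual sphere.

The use of independent random variables to produce sequences in the dual of a space containing $\ell_1$ is classical; compare [Pe] and [Ø]. Our difficulty is to keep the sequence and its limit on the same sphere, for an arbitrary norm. We do this by choosing the underlying measure with a category argument. For $X=\ell_1$, the failure of the Kadec–Klee property in the next theorem is already contained in the theorem that $\ell_\infty$ has no equivalent Kadec–Klee norm ([DGZ, Section II.7]).

**Theorem 1.1.** *Suppose $X\supset\ell_1$ and $0<c<2$. There are $f_j,f\in S_{X^*}$ such that $f_j\to f$ both weakly and in $\tau$, while $\|f_j-f\|>c$ for all $j$. In particular, $\kappa_s(X)=2$.*

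*Proof.* Fix $\theta,p\in(0,1)$ with $2\theta(1-p)>c$. By James's distortion theorem ([J1]) there are $e_n\in B_X$ with $\|\sum a_ne_n\|\ge\theta\sum|a_n|$ for all finitely supported scalar sequences. Set
$$K=\{\omega\in B_{X^*}:|\omega(e_n)|=\theta\text{ for all }n\},\qquad A_n=\{\omega\in K:\omega(e_n)=\theta\}.$$
In the weak star topology, $K$ is compact and each $A_n$ is clopen in $K$. By the Hahn–Banach theorem, the continuous map $\pi=(1_{A_n})_{n\ge1}:K\to\{0,1\}^{\mathbb N}$ is onto.

Let $P(K)$ be the compact space of Radon probability measures on $K$, with the topology induced by $C(K)$. Put $h_0=1$ and $h_n=1_{A_n}-p$ for $n\ge1$, and define
$$G=\bigcap_{m\ge1}\ \bigcup_{n>m}\Big\{\mu\in P(K):\Big|\int h_nh_k\,d\mu\Big|<\frac1m\ \text{ for }0\le k\le m\Big\}.$$
This is a $G_\delta$ subset of a compact Hausdorff space, hence a Baire space.

The set $G$ is nonempty. Indeed, consider the product measure on $\{0,1\}^{\mathbb N}$ under which each coordinate equals $1$ with probability $p$. Since $\pi$ is onto, the Hahn–Banach and Riesz theorems show that this measure is the image under $\pi$ of a member of $P(K)$. For that member the functions $h_n$ are orthogonal, so it lies in $G$.

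For $\mu\in P(K)$ define $b(\mu)\in B_{X^*}$ by $b(\mu)(x)=\int\omega(x)\,d\mu(\omega)$. The function $\varphi(\mu)=\|b(\mu)\|$ is lower semicontinuous. Each discontinuity of $\varphi|_G$ therefore lies in the relative boundary of one of the relatively closed sets $\{\mu\in G:\varphi(\mu)\le t\}$, with $t$ rational. These boundaries are nowhere dense in $G$. Hence we can fix $\mu\in G$ at which $\varphi|_G$ is continuous.

By the definition of $G$, there are $n_1<n_2<\cdots$ with $\int h_{n_j}h_k\,d\mu\to0$ for each $k\ge0$. The sequence $h_{n_j}$ is bounded and lies in the closed span of the $h_k$ in $L_2(\mu)$. Consequently
$$h_{n_j}\to0\quad\text{weakly in }L_2(\mu).\tag{1.1}$$
In particular $\mu(A_{n_j})\to p$, and we may assume that these numbers are positive. Let
$$g_j=\frac{1_{A_{n_j}}}{\mu(A_{n_j})},\qquad \mu_j=g_j\mu\in P(K).$$
By (1.1), $g_j\to1$ weakly in $L_2(\mu)$, so $\mu_j\to\mu$ in $P(K)$. Moreover, *each $\mu_j$ belongs to $G$*, because for fixed $j$ and $k$, (1.1) gives
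$$\int h_{n_i}h_k\,d\mu_j=\int h_{n_i}(h_kg_j)\,d\mu\longrightarrow0\qquad(i\to\infty).$$
The choice of $\mu$ now yields
$$\|b(\mu_j)\|\to r:=\|b(\mu)\|.\tag{1.2}$$
We have $b(\mu_j)(e_{n_j})=\theta$, whereas $b(\mu)(e_{n_j})=\theta(2\mu(A_{n_j})-1)\to\theta(2p-1)$. It follows that
$$\theta\le r\le1,\qquad \liminf_j\|b(\mu_j)-b(\mu)\|\ge2\theta(1-p)>c.\tag{1.3}$$

Define $J:X\to L_2(\mu)$ by $(Jx)(\omega)=\omega(x)$. Then $b(\mu_j)=J^*g_j$ converges weakly to $J^*1=b(\mu)$. By dominated convergence and the Eberlein–Šmulian theorem, $J$ maps weakly compact sets to norm compact sets. The bounded weakly null sequence $g_j-1$ tends to zero uniformly on such sets, so $b(\mu_j)\to b(\mu)$ in $\tau$ as well.

Finally, put $f_j=b(\mu_j)/\|b(\mu_j)\|$ and $f=b(\mu)/r$. By (1.2), $\|f_j-b(\mu_j)/r\|\to0$. In view of (1.3), these functionals have the required properties once finitely many terms are omitted. ∎

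For spaces not containing $\ell_1$ we use a theorem of Bourgain ([Bo]). A proof is included for completeness. Call $(g_k)$ a *convex subsequence* of $(f_n)$ if $g_k\in\operatorname{conv}\{f_n:n\ge k\}$ for every $k$.

**Lemma 1.2 (Bourgain).** *If $X\not\supset\ell_1$, every sequence in $B_{X^*}$ has a $w^*$-convergent convex subsequence.*

*Proof.* It is enough to show that, for each $\delta>0$, every sequence $(f_n)$ in $B_{X^*}$ has a convex subsequence $(g_k)$ with
$$\limsup_kg_k(x)-\liminf_kg_k(x)\le\delta\quad\text{for all }x\in B_X.\tag{1.4}$$
One then applies this successively with $\delta=1,\frac12,\frac13,\dots$ and takes the diagonal sequence.

Suppose the assertion fails for $(f_n)$ and $\delta$. We construct $x_n\in B_X$ and infinite sets $M_s\subset\mathbb N$, indexed by finite sequences of signs, starting with $M_\emptyset=\mathbb N$. Given $M_s$ for $s\in\{-1,1\}^{n-1}$, let $m(s,k)$ be its $k$th element. The convex subsequence $g_k=2^{1-n}\sum_sf_{m(s,k)}$ violates (1.4) at some $x_n\in B_X$. Let $a_{s,1}$ and $a_{s,-1}$ be the upper and lower limits of $f_m(x_n)$ along $M_s$. Choose infinite sets $M_{s,\pm1}\subset M_s$ along which $f_m(x_n)\to a_{s,\pm1}$. Then
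$$2^{1-n}\sum_s(a_{s,1}-a_{s,-1})>\delta.$$

For $\sigma\in\{-1,1\}^{\mathbb N}$, pick $m_1<m_2<\cdots$ with $m_n\in M_{\sigma|n}$, and let $f_\sigma$ be a $w^*$-cluster point of $(f_{m_n})$. The function $\xi_n(\sigma)=f_\sigma(x_n)=a_{\sigma|n}$ is bounded by $1$ and depends only on the first $n$ signs. With $\lambda$ the uniform product measure, for $k<n$ we get
$$\|\xi_n-\xi_k\|_{L_1(\lambda)}\ge\int(\xi_n-\xi_k)\sigma_n\,d\lambda=2^{-n}\sum_s(a_{s,1}-a_{s,-1})>\frac\delta2 .$$
Thus no subsequence of $(\xi_n)$ converges pointwise, and so $(x_n)$ has no weakly Cauchy subsequence. By Rosenthal's theorem ([Ro]), $X\supset\ell_1$, a contradiction. ∎

The next proposition is [BV, Proposition 1.1 and Corollary 1.2] with the constants retained.

**Proposition 1.3.** *(a) If $Y$ is a subspace of $X$, then $\kappa(Y)\le\kappa(X)$.*

*(b) If $B_{X^*}$ is $w^*$-sequentially compact, then $\kappa(X)=\kappa_s(X)$.*

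*Proof.* (a) Given $c<\kappa(Y)$, take a net $g_\alpha\xrightarrow{w^*}g$ in $S_{Y^*}$ with $\|g_\alpha-g\|>c$ for all $\alpha$. Extend each $g_\alpha$ to $f_\alpha\in S_{X^*}$, and pass to a subnet with a weak star limit $f$. Since $f|_Y=g$, we have $\|f\|=1$ and $\|f_\alpha-f\|>c$. So $\kappa(X)\ge c$.

(b) Given $c<\kappa(X)$, take a net in $S_{X^*}$ which converges weak star to some $f\in S_{X^*}$ and stays at distance greater than $c$ from $f$. Fix $u_k\in B_X$ with $f(u_k)\to1$. Inductively choose terms $f_n$ of the net and points $x_n\in B_X$ so that
$$|(f_n-f)(y)|<\frac1n\ \text{ for }y\in\{u_1,\dots,u_n,x_1,\dots,x_{n-1}\},\qquad (f_n-f)(x_n)>c.$$
A subsequence of $(f_n)$ has a weak star limit $g$, which agrees with $f$ at every $u_k$ and every $x_k$. Hence $\|g\|=1$ and $\|f_n-g\|>c$ for all $n$. So $\kappa_s(X)\ge c$. ∎

**Theorem 1.4.** *If $\kappa_s(X)<1$, then $X$ is Asplund and $\kappa(X)=\kappa_s(X)$. Consequently, $\kappa_s(X)\le\kappa(X)\le2\kappa_s(X)$ for every Banach space $X$.*

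*Proof.* Let $\kappa_s(X)<c<1$. By Theorem 1.1, $X\not\supset\ell_1$. We now extend functionals from a separable subspace, as in [HT], with Lemma 1.2 replacing the extra hypotheses made there.

Suppose that $Y\subset X$ is separable and $Y^*$ is not. Let $D$ be a countable $w^*$-dense subset of the $w^*$-metrizable ball $B_{Y^*}$. Its norm closed linear span $F$ is a proper subspace of $Y^*$, so Riesz's lemma provides $g\in S_{Y^*}$ with $d(g,F)\ge c$. Choose $g_n\in D$ with $g_n\xrightarrow{w^*}g$, and extend them to $f_n\in B_{X^*}$.

By Lemma 1.2, a convex subsequence $(h_k)$ of $(f_n)$ has a weak star limit $h$. Then $h|_Y=g$, so $\|h\|=1$. Since $h_k|_Y\in F$, we also have $\|h_k-h\|\ge c$ for all $k$. This contradicts $\kappa_s(X)<c$.

Thus $X$ is Asplund, and Proposition 1.3(b) gives $\kappa(X)=\kappa_s(X)$. The last assertion follows because $\kappa(X)\le2$ always. ∎

**Corollary 1.5.** *(a) A sequentially $w^*$-Kadec dual norm is $w^*$-Kadec. If $X^*$ has such a norm, then $X$ is Asplund and $X^*$ admits an equivalent dual locally uniformly rotund norm.*

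*(b) $X\not\supset\ell_1$ if and only if every sequence in $S_{X^*}$ which is $\tau$-convergent to a point of $S_{X^*}$ is norm convergent.*

*Proof.* Part (a) follows from Theorem 1.4 and Raja's theorem ([Ra]) that a dual space with a $w^*$-Kadec norm has an equivalent dual locally uniformly rotund norm. In (b), sufficiency follows from Theorem 1.1. Necessity is Ørno's theorem ([Ø]) that $\tau$-convergent sequences in $X^*$ are norm convergent when $X\not\supset\ell_1$. ∎

**Remark 1.6.** The first assertion of Corollary 1.5(a) has no pointwise version. Let $X=\ell_\infty=C(\beta\mathbb N)$ and $z\in\beta\mathbb N\setminus\mathbb N$. A sequence of measures $\mu_n\in S_{X^*}$ converging weak star to $\delta_z$ converges weakly, by Grothendieck's theorem ([Di, p. 103]). Hence $\mu_n(\{z\})\to1$ and $\|\mu_n-\delta_z\|\to0$. Yet $\delta_z$ is in the weak star closure of $\{\delta_n:n\in\mathbb N\}$, and $\|\delta_n-\delta_z\|=2$.

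The bound $1$ in the Asplund conclusion of Theorem 1.4 cannot be increased. We check this on the usual variants of the James tree space ([J2]).

**Example 1.7.** *For each $q>1$ there is a separable space $X$ with nonseparable dual and $\kappa(X)\le2^{1/q}$.*

*Proof.* A segment of the dyadic tree $T$ is an order convex chain, possibly empty or infinite. Let $\Omega$ consist of the sequences $\omega=(a_i,S_i)_{i\ge1}$, where the $S_i$ are pairwise disjoint segments, $|a_1|\ge|a_2|\ge\cdots$ and $\sum|a_i|^q\le1$. With coordinatewise convergence of the $a_i$ and of the indicators $1_{S_i}$, the space $\Omega$ is compact and metrizable. Since $|a_i|\le i^{-1/q}$, the map $m(\omega)=\sum a_i1_{S_i}$ is continuous into $\mathbb R^T$.

Let $X$ be the completion of $c_{00}(T)$ under $\|x\|=\max_\omega\langle m(\omega),x\rangle$. The branches of $T$ give an uncountable $1$-separated subset of $X^*$. The map $m:\Omega\to B_{X^*}$ is $w^*$-continuous, and $B_{X^*}$ is the $w^*$-closed convex hull of its range. For disjoint segments $R_i$ we have
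$$\Big\|\sum b_i1_{R_i}\Big\|\le\Big(\sum|b_i|^q\Big)^{1/q}.\tag{1.5}$$

We claim that
$$\omega_n\to\omega,\quad\|m(\omega)\|=1\quad\Longrightarrow\quad\limsup_n\|m(\omega_n)-m(\omega)\|\le2^{1/q}.\tag{1.6}$$
Write $\omega_n=(a_i^n,S_i^n)$. By (1.5), $\sum|a_i|^q=1$, and $S_i\neq\emptyset$ whenever $a_i\ne0$. Given $\varepsilon>0$, choose $I$ with $a_I\ne0$ and $\sum_{i\le I}|a_i|^q>1-\varepsilon^q$. Estimating both tails by (1.5), we obtain for large $n$
$$\|m(\omega_n)-m(\omega)\|\le3\varepsilon+\Big\|\sum_{i\le I}a_i\big(1_{S_i^n\setminus S_i}-1_{S_i\setminus S_i^n}\big)\Big\|.$$
Fix a level $L$ of $T$ above the first nodes of $S_1,\dots,S_I$ and above all nodes of those among them which are finite. For large $n$ and all $i\le I$, the segments $S_i^n$ and $S_i$ agree through level $L$. If $S_i$ is finite, they are then equal. Otherwise the two differences are segments lying above the node of $S_i$ at level $L$, and these nodes are distinct for distinct $i$. So all the differences are disjoint, and (1.5) proves (1.6).

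Now let $f_n\xrightarrow{w^*}f$ in $S_{X^*}$, and write $f_n=\int m\,d\mu_n$ (weak star integrals) with $\mu_n\in P(\Omega)$. Pass to a subsequence along which $\|f_n-f\|$ tends to its upper limit and $\mu_n\to\mu$ in $P(\Omega)$. Then $f=\int m\,d\mu$, so $\|m\|=1$ holds $\mu$-almost everywhere. By Skorokhod's representation theorem ([Bi, Theorem 6.7]), there are random elements $\omega_n,\omega$ with laws $\mu_n,\mu$ such that $\omega_n\to\omega$ almost surely. Fatou's lemma for bounded functions and (1.6) give
$$\limsup_n\|f_n-f\|\le\limsup_n\mathbb E\|m(\omega_n)-m(\omega)\|\le2^{1/q}.$$
Since $X$ is separable, $\kappa(X)=\kappa_s(X)\le2^{1/q}$ by Proposition 1.3(b). ∎

## 2. Gap estimates for Wijsman convergence.

For nonempty convex sets $A,B$ and $g\in B_{X^*}$ we have
$$d(A,B)\ge\inf_Ag-\sup_Bg.\tag{2.1}$$
When $d(A,B)>0$, equality holds for some $g\in S_{X^*}$. This is seen by separating $A-B$ from the open ball of radius $d(A,B)$ about the origin.

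The following lemma is a neighbourhood form of [BV, Remark 3.4], which in turn adapts a result of Attouch and Beer ([AB]). In this form it requires neither separability nor attainment of the infimum.

**Lemma 2.1.** *Let $C_\alpha$ converge Wijsman to $C$. Let $f\in B_{X^*}$, let $t<\inf_Cf$ be real, and let $V$ be a $w^*$-neighbourhood of $f$. For every sufficiently large $\alpha$ there is $g\in V\cap B_{X^*}$ with $\inf_{C_\alpha}g>t$.*

*Proof.* Put $s=\inf_Cf$ and fix $0<\varepsilon<s-t$. Choose $x_1,\dots,x_m\in X$ such that $V$ contains every $g$ with $\max_i|(g-f)(x_i)|\le1$. By (2.1), $d(x,C)\ge s-f(x)$ for all $x$. In particular, $R=d(0,C)-s+2\varepsilon$ is positive. Let $Q=R\operatorname{conv}\{\pm x_1,\dots,\pm x_m\}$.

The functions $d(\cdot,C_\alpha)$ are $1$-Lipschitz, so they converge uniformly on the compact set $Q$. For large $\alpha$, therefore,
$$d(0,C_\alpha)\le d(0,C)+\varepsilon,\qquad d(x,C_\alpha)\ge s-\varepsilon-f(x)\quad(x\in Q).$$
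For such an $\alpha$, separate the open strict epigraph of $d(\cdot,C_\alpha)$ from the graph of $s-\varepsilon-f$ over $Q$. The separating hyperplane is not vertical, since $d(\cdot,C_\alpha)$ is finite everywhere. We obtain $a\in\mathbb R$ and $g\in X^*$ with
$$a-g(x)\le d(x,C_\alpha)\quad(x\in X),\qquad a-g(x)\ge s-\varepsilon-f(x)\quad(x\in Q).$$
The first inequality gives $\|g\|\le1$, $\inf_{C_\alpha}g\ge a$ and $a\le d(0,C)+\varepsilon$. The second, at $x=0$, gives $a\ge s-\varepsilon>t$. It also gives $g-f\le a-s+\varepsilon\le R$ on $Q$, whence $g\in V$. ∎

Part (b) below uses hyperplanes to test the dual norm, an idea taken from [Be] and [BF].

**Theorem 2.2.** *(a) Every Wijsman convergent net in $X$ satisfies $(G_c)$ with $c=\kappa(X)$.*

*(b) If $f_\alpha\xrightarrow{w^*}f$ in $S_{X^*}$, then $\ker f_\alpha$ converges Wijsman to $\ker f$. If these hyperplanes satisfy $(G_c)$, then $\limsup_\alpha\|f_\alpha-f\|\le c$.*

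*Hence $\kappa(X)$ is the least $c$ for which all Wijsman convergent nets in $X$ satisfy $(G_c)$.*

*Proof.* (a) We may assume $d(W,C)>0$. Choose $f\in S_{X^*}$ with $\inf_Cf-\sup_Wf=d(W,C)$. Given $\varepsilon>0$, take a finite set $F$ with $W\subset F+(\chi(W)+\varepsilon)B_X$. By the definition of $\kappa(X)$, there is a $w^*$-neighbourhood $V$ of $f$ such that
$$\|g-f\|\le\kappa(X)+\varepsilon\quad\text{and}\quad\max_F|g-f|\le\varepsilon\qquad(g\in V\cap B_{X^*}).$$
For large $\alpha$, Lemma 2.1 supplies such a $g$ with $\inf_{C_\alpha}g>\inf_Cf-\varepsilon$. By (2.1),
$$d(W,C_\alpha)\ge\inf_{C_\alpha}g-\sup_Wg\ge d(W,C)-2\varepsilon-(\kappa(X)+\varepsilon)(\chi(W)+\varepsilon).$$
Take the lower limit and let $\varepsilon\to0$.

(b) The first statement holds because $d(x,\ker g)=|g(x)|$ for $g\in S_{X^*}$. Let $c'<\limsup_\alpha\|f_\alpha-f\|$. Along a subnet there are $x_\beta\in B_X$ such that $(f-f_\beta)(x_\beta)>c'$ and $f(x_\beta)$ converges to some $t\in[-1,1]$. Choose $u\in X$ with $f(u)=3$, let $0<\varepsilon<1$, and put
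$$W=u+\{x\in B_X:f(x)\ge t-\varepsilon\}.$$
Then $\chi(W)\le1$ and $d(W,\ker f)\ge3+t-\varepsilon$. Eventually $u+x_\beta\in W$ and $f_\beta(u+x_\beta)>0$, so
$$d(W,\ker f_\beta)\le f_\beta(u)+f(x_\beta)-c'\longrightarrow3+t-c'.$$
Thus $(G_c)$ forces $c'\le c+\varepsilon$, and the conclusion follows. ∎

## 3. Sequential Kadec norms and set convergence.

Combining the two preceding sections gives the main theorem.

**Theorem 3.1.** *Let $X$ be any Banach space and let $0\le c<1$. These four conditions are equivalent, and they imply that $X$ is Asplund.*

*(a) $\kappa_s(X)\le c$.*

*(b) $\kappa(X)\le c$.*

*(c) In every subspace of $X$, every Wijsman convergent net satisfies $(G_c)$.*

*(d) In $X$ itself, $(G_c)$ holds whenever a sequence of closed hyperplanes through the origin converges Wijsman to such a hyperplane.*

*For each $c>1$ there is a space satisfying all four conditions which is not Asplund.*

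*Proof.* By Theorem 1.4, (a) implies both (b) and that $X$ is Asplund. Proposition 1.3(a) and Theorem 2.2(a) give (b) $\Rightarrow$ (c). Condition (d) is a special case of (c). Theorem 2.2(b), applied to sequences, gives (d) $\Rightarrow$ (a).

The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) $\Rightarrow$ (a) do not use $c<1$. The last assertion therefore follows from Example 1.7 with $2^{1/q}\le c$. ∎

Taking $c=0$ strengthens [BV, Theorem 3.2] and removes the sequential compactness hypotheses from [BV, Corollary 3.7].

**Corollary 3.2.** *In an arbitrary Banach space $X$, each of the following statements implies the others.*

*(a) The dual norm is sequentially $w^*$-Kadec.*

*(b) The dual norm is $w^*$-Kadec.*

*(c) In every subspace of $X$, Wijsman convergent nets converge slice.*

*(d) In $X$, Wijsman convergent sequences converge slice.*

*(e) $X\not\supset\ell_1$, and Wijsman convergent sequences in $X$ converge Mosco.*

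*Proof.* Theorem 3.1 shows that (a)–(d) are equivalent and force $X$ to be Asplund. Hence they imply (e). Conversely, by [BV, Proposition 2.3(a)], if Wijsman convergent sequences converge Mosco, then a sequence in $S_{X^*}$ converging weak star to a point of $S_{X^*}$ converges in $\tau$. So (e) implies (a), by Corollary 1.5(b). ∎

According to [BV, Theorem 3.5], all Wijsman convergent nets converge Mosco exactly when $w^*$ and $\tau$ agree on $S_{X^*}$. By [BV, Corollary 3.6], it is enough to test sequences of sets when $B_{X^*}$ is $w^*$-sequentially compact. Corollary 3.2 shows that this is also enough when $X\not\supset\ell_1$. Unlike the slice case, however, some hypothesis is needed. For level sets of functionals, the first half of the next theorem follows from [BV, Proposition 2.5]; the point is to treat all closed convex sets.

**Theorem 3.3.** *In $\ell_\infty$ with the supremum norm, every Wijsman convergent sequence converges Mosco, but some Wijsman convergent net does not.*

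*Proof.* Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. By Theorem 2.2(b), the hyperplanes $\{x:x(n)=0\}$ converge Wijsman along $\mathcal U$ to $\{x:\lim_{\mathcal U}x(n)=0\}$. They contain the points $1-1_{\{n\}}$, which form a sequence converging weakly to $1$. So this net does not converge Mosco.

Now write $X=\ell_\infty=C(\beta\mathbb N)$, and suppose that a sequence $C_n$ converges Wijsman but not Mosco to $C$. After passing to a subsequence, translating and scaling, we have a weakly null sequence $x_n\in C_n\cap B_X$, while $d(0,C)=2\delta>0$. Put $\varepsilon=\delta/6$, and choose $\mu_0\in S_{X^*}$ with $\inf_C\mu_0=2\delta$. There is a sequence of signs $u$ with $\mu_0(u)>1-\varepsilon$. Applying the isometry $x\mapsto ux$, we may assume that $u=1$.

Consider the $w^*$-compact convex sets
$$D=\{\mu\in B_{X^*}:\inf_C\mu\ge\delta\},\qquad D_n=\{\mu\in B_{X^*}:\inf_{C_n}\mu\ge\delta\}.$$
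They have the following two properties.

(i) *A $w^*$-open set which meets $D$ meets $D_n$ for all large $n$.* Indeed, moving a point of $D$ slightly towards $\mu_0$ makes its infimum on $C$ greater than $\delta$, and Lemma 2.1 applies.

(ii) *If $\mu_k\in D_{n_k}$ and $n_k\to\infty$, every $w^*$-cluster point of $(\mu_k)$ lies in $D$.* Indeed, $\mu_k(x)\ge\delta-d(x,C_{n_k})\to\delta$ for $x\in C$.

Let $A_n$ be the closure in $\beta\mathbb N$ of $\{i\in\mathbb N:|x_n(i)|>\varepsilon\}$. This set is clopen, with $|x_n|\ge\varepsilon$ on it and $|x_n|\le\varepsilon$ off it. Since $x_n\in C_n\cap B_X$, we have
$$|\mu|(A_n)\ge\delta-\varepsilon=5\varepsilon\qquad(\mu\in D_n).\tag{3.1}$$
The open sets $U_N=\bigcup_{n\ge N}A_n$ decrease to the empty set, because $x_n\to0$ pointwise on $\beta\mathbb N$. So the $w^*$-closed sets $F_N=\{\mu\in D:|\mu|(U_N)\le\varepsilon\}$ cover $D$. Apply Baire's theorem in the nonempty relatively open set $\{\mu\in D:\mu(1)>1-\varepsilon\}$. Using regularity of the weak star topology, we obtain $N$ and a $w^*$-open set $V\subset\{\mu:\mu(1)>1-\varepsilon\}$ such that
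$$V\cap D\ne\emptyset,\qquad \overline V^{\,w^*}\cap D\subset F_N.$$
For $\mu\in V\cap B_{X^*}$ and any Borel set $A$,
$$|\mu|(A)-\mu(A)\le\|\mu\|-\mu(1)<\varepsilon.\tag{3.2}$$

Let $B\subset U_N$ be clopen. For all large $n$, every $\mu\in D_n\cap V$ satisfies $\mu(B)<2\varepsilon$. Otherwise (ii) would give a point of $F_N$ with $\mu(B)\ge2\varepsilon$. By (3.2), these measures satisfy $|\mu|(B)<3\varepsilon$. Using this and (3.1), we choose inductively $N\le n_1<n_2<\cdots$ so that the disjoint clopen sets $E_j=A_{n_j}\setminus\bigcup_{i<j}A_{n_i}$ satisfy
$$|\mu|(E_j)\ge2\varepsilon\qquad(\mu\in D_{n_j}\cap V).\tag{3.3}$$

For infinite $S\subset\mathbb N$, let $E_S$ be the closure of $\bigcup_{j\in S}(E_j\cap\mathbb N)$. It is clopen and contains $E_j$ for $j\in S$. By (3.2) and (3.3), the $w^*$-open set $\{\mu\in V:\mu(E_S)<\varepsilon\}$ misses $D_{n_j}$ for every $j\in S$. By (i), it misses $D$.

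Thus a fixed $\nu\in V\cap D$ satisfies $\nu(E_S)\ge\varepsilon$ for every infinite $S$. Disjoint sets $S$ give disjoint sets $E_S$, and $\mathbb N$ contains infinitely many disjoint infinite sets. This contradicts $\|\nu\|\le1$. ∎

**Remark 3.4.** Corollary 3.2 concerns all sequences at once, and does not extend to individual sequences. After [BV, Corollary 3.7] it is asked whether, for $X\not\supset\ell_1$, a sequence converges slice as soon as $d(W,C_n)\to d(W,C)$ for all weakly compact $W$. The following elementary example, for which we claim no priority, shows that it need not.

In the space of convergent sequences with the supremum norm, let $x_n=1_{[n,\infty)}$, $C_n=\operatorname{conv}\{0,x_n\}$ and $C=\{0\}$. Let $W$ be weakly compact, and take $w_n\in W$ and $y_n\in C_n$ with $\|w_n-y_n\|=d(W,C_n)$. Every subsequence of $w_n-y_n$ has a further subsequence converging coordinatewise to a point of $W$. Hence $\liminf_n d(W,C_n)\ge d(W,C)$, and the gaps converge since $C\subset C_n$. On the other hand, $\{x:\|x\|\le1,\ \lim_ix(i)=1\}$ meets every $C_n$ and is at distance $1$ from $C$.

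Two quantitative points are left undecided. We have shown that $\kappa(X)=\kappa_s(X)$ if $\kappa_s(X)<1$, if $X\supset\ell_1$, or if $B_{X^*}$ is $w^*$-sequentially compact. In the remaining case both numbers lie in $[1,2]$, and we do not know whether they are equal. Nor do we know whether $\kappa_s(X)=1$ forces $X$ to be Asplund.
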